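\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[1]{\langle u\rangle_{#1}}

\begin{document}

\title{A short proof of the generalized Kopell lemma\\ in critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\noindent{\bf Abstract.} We give a one-page elementary proof of Navas' generalized Kopell
lemma in the critical class $C^{1+1/d}$, and we remove its commutation hypothesis. The same
argument handles unequal H\"older exponents and the Farb--Franks action.

\bigskip

\noindent{\Large\bf Introduction}

\medskip

Kopell's lemma \cite{Ko} restricts the ways in which two $C^2$ diffeomorphisms of an interval
can commute. Deroin, Kleptsyn and Navas \cite{DKN} found that a similar obstruction exists
below $C^2$ when there are more maps: for $d+1$ maps shifting a lexicographically ordered
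family of intervals, it holds in class $C^{1+\alpha}$ as soon as $\alpha>1/d$. Tsuboi's
examples \cite{Ts} show that it fails for $\alpha<1/d$. Analogous thresholds were found for
unequal exponents in \cite{KN}, and for the Farb--Franks action \cite{FF} of the group of
unitriangular matrices in \cite{CJN}. Navas \cite{Na} then settled the critical case of all
three problems. More recently, Escayola and Kleptsyn \cite{EK} determined the critical
regularity of finitely generated torsion-free nilpotent groups, and treated the endpoint in
that generality. Here we prove the three theorems of \cite{Na} using only the mean value
theorem and the concavity of $\log t$ and $t^\alpha$.

Throughout, for $0<\alpha\le1$, class $C^{1+\alpha}$ means that the derivative is
$\alpha$-H\"older (Lipschitz if $\alpha=1$). We write $e_1,e_2,\ldots$ for the standard basis
vectors.

\medskip

\noindent{\bf\em The critical exponent $1/d$.} The main result is the following.

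\medskip

\noindent{\bf Theorem A.} {\em Let $d\ge1$, and let $I_w$, $w\in\Z^{d+1}$, be nondegenerate
subintervals of $[0,1]$ with pairwise disjoint interiors, placed from left to right in the
lexicographic order of their indices. Let $f_1,\ldots,f_{d+1}$ be diffeomorphisms of $[0,1]$
such that $f_j(I_w)=I_{w+e_j}$ for all $j$ and $w$. If $f_{d+1}$ is of class $C^{1+\beta}$ for
some $0<\beta\le 1$, then one of $f_1,\ldots,f_d$ is not of class $C^{1+1/d}$.}

\medskip

This is \cite[Theorem A]{Na}, except that there $f_{d+1}$ is also required to commute with
$f_1,\ldots,f_d$, and the proof depends on that requirement. As in \cite{Na}, we need some
H\"older regularity for $Df_{d+1}$, whereas continuity suffices above the critical exponent
\cite{DKN}.

\medskip

\noindent{\bf\em Unequal exponents.} Commutation is also unnecessary in
\cite[Theorem B]{Na}.

\medskip

\noindent{\bf Theorem B.} {\em Let $I_w$ and $f_1,\ldots,f_{d+1}$ be as in Theorem A. If $f_j$
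is of class $C^{1+\alpha_j}$ with $0<\alpha_j\le1$ for every $1\le j\le d+1$, then
$\alpha_1+\cdots+\alpha_d<1$.}

\medskip

\noindent{\bf\em The Farb--Franks action.} The last statement is \cite[Theorem C]{Na}. The
group $N_d$ and its action are recalled in \S\ref{s:FF}.

\medskip

\noindent{\bf Theorem C.} {\em Let $d\ge2$ and $\alpha=\frac{2}{d(d-1)}$. No action of $N_d$
by $C^{1+\alpha}$ diffeomorphisms of $[0,1]$ is topologically semiconjugate to the
Farb--Franks action.}

\medskip

\noindent{\em About the proofs.} Both \cite{Na} and \cite{EK} treat the endpoint by finding a
sequence of compositions whose distortion grows slowly. The sequence comes from a random process
or, for Theorems B and C in \cite{Na}, from an inductive concatenation of good segments. In
\cite{Na}, the contradiction is then obtained from two results on the growth of the derivatives
of iterates, due to Borichev \cite{Bo} and to Polterovich and Sodin \cite{PS}.

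We neither select a sequence of compositions nor estimate derivatives of iterates. Instead, we
attach to each $v\in\Z^d$ the logarithm $u(v)$ of a ratio of two lengths, and we average $u$ over
boxes. The regularity of $f_{d+1}$ forces the average over $2^m$ points to be at least
$m\beta\log2$, up to an additive constant. The regularity of $f_1,\ldots,f_d$ allows us to double
a box, again and again, while raising the average by at most $\beta/2$ each time. These two facts
are incompatible.

The ingredients have precedents. The displacement estimate in Lemma \ref{l:lower} is
\cite[Lemma 2.7]{Na0}. It is applied to nested intervals, without commutation, in
\cite[Proposition 2.8]{Na0} and in the nesting lemma of Kim, Koberda and Rivas \cite[\S3]{KKR};
there the distortion is kept bounded along one sequence of compositions. Boxes with sides adapted
to the exponents appear in \cite{KN,CJN,Na}. Comparing averages at successive scales is a standard
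use of the Poincar\'e inequality, familiar from the embedding
$W^{1,d}(\mathbb{R}^d)\subset\mathrm{VMO}$ (see \cite{BN}). Moving a finite set along a word and
adding up the cost of the letters is the idea of the isoperimetric inequality of Coulhon and
Saloff-Coste \cite{CS}. Our contribution is to apply this averaging to the function $u$. None of
the cited results is used in the proofs.

\section{Proof of the critical Kopell lemma via a doubling argument}
\label{s:A}

Put $g:=f_{d+1}$, and write the indices as $(v,k)$ with $v\in\Z^d$ and $k\in\Z$. Let $J_v$ be
the smallest closed interval containing $I_{v,k}$ for all $k$. Because the order is
lexicographic, the $J_v$ have disjoint interiors, so $\sum_v|J_v|\le1$. For $v\in\Z^d$ and for a
finite nonempty set $Q\subset\Z^d$, define
\[
u(v):=\log\frac{|J_v|}{|I_{v,0}|},\qquad
\av{Q}:=\frac1{\#Q}\sum_{v\in Q}u(v),\qquad
L(Q):=\sum_{v\in Q}|J_v|.
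\]
All the maps below respect the order of the intervals, hence are increasing.

\begin{lem}\label{l:lower}
{\em If $C_g$ is a $\beta$-H\"older constant for $Dg$, then
$\av{Q}\ge\beta\log\#Q-\log C_g$.}
\end{lem}

\noindent{\bf Proof.} The map $g$ fixes both endpoints of $J_v$, so $Dg=1$ somewhere in $J_v$.
Hence $|Dg-1|\le C_g|J_v|^\beta$ on $J_v$, and integrating from an endpoint gives
$|g(x)-x|\le C_g|J_v|^{1+\beta}$ for $x\in J_v$. Since $g(I_{v,0})=I_{v,1}$, the left endpoint of
$I_{v,0}$ is moved by at least $|I_{v,0}|$. Thus $|I_{v,0}|\le C_g|J_v|^{1+\beta}$, that is,
\[
u(v)\ge-\beta\log|J_v|-\log C_g.
\]
By concavity, the average of $\log|J_v|$ over $Q$ is at most
$\log(L(Q)/\#Q)\le-\log\#Q$. \hfill$\square$

\begin{lem}\label{l:step}
{\em Let $\sigma$ be a bijection of $\Z^d$, and let $f$ be a diffeomorphism of $[0,1]$ with
$f(I_{v,k})=I_{\sigma(v),k}$ for all $(v,k)$. If $\log Df$ is $\alpha$-H\"older with constant
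$C$, where $0<\alpha\le1$, then
\[
\av{\sigma(Q)}-\av{Q}\le C\left(\frac{L(Q)}{\#Q}\right)^{\alpha}.
\]}
\end{lem}

\noindent{\bf Proof.} We have $f(J_v)=J_{\sigma(v)}$. By the mean value theorem, there are
$x,y\in J_v$ with $|J_{\sigma(v)}|=Df(x)|J_v|$ and $|I_{\sigma(v),0}|=Df(y)|I_{v,0}|$. Therefore
\[
u(\sigma(v))-u(v)=\log Df(x)-\log Df(y)\le C|J_v|^\alpha.
\]
Average over $Q$ and use the concavity of $t^\alpha$. \hfill$\square$

\bigskip

\noindent{\bf Proof of Theorem A.} Suppose that $\log Df_1,\ldots,\log Df_d$ are all
$\frac1d$-H\"older, with a common constant $C$. Choose $\varepsilon>0$ with
$C\varepsilon^{1/d}\le\beta$. Since $\sum_v|J_v|$ converges, there is a half-space
$H=\{v:v_1\ge N\}$ such that
\begin{equation}\label{e:tail}
\sum_{v\in H}|J_v|\le\varepsilon.
\end{equation}
By a {\em box} we mean a product $Q$ of intervals of integers whose cardinalities
$n_1,\ldots,n_d$ are powers of $2$ (possibly $2^0$). We claim that
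\begin{equation}\label{e:claim}
\text{for every box $Q\subset H$ there is $j$ such that}\quad
\av{Q+n_je_j}\le\av{Q}+\beta.
\end{equation}
Indeed, take a shortest side, so that $n_j\le(\#Q)^{1/d}$. Apply Lemma \ref{l:step} to $f_j$ and
to each of the sets $Q+ie_j\subset H$, $0\le i<n_j$. Adding up, we get
\[
\av{Q+n_je_j}-\av{Q}\le n_j\,C\left(\frac{\varepsilon}{\#Q}\right)^{1/d}
\le C\varepsilon^{1/d}\le\beta.
\]

With $j$ as in (\ref{e:claim}), the disjoint union $Q':=Q\cup(Q+n_je_j)$ is again a box in $H$,
and
\[
\#Q'=2\,\#Q,\qquad \av{Q'}\le\av{Q}+\beta/2.
\]
Start from a single point $p\in H$ and double $m$ times. The resulting box $Q_m$ has $2^m$
points, so Lemma \ref{l:lower} gives
\[
m\beta\log2-\log C_g\;\le\;\av{Q_m}\;\le\;u(p)+m\beta/2.
\]
Since $\log2>1/2$, this is false for large $m$. \hfill$\square$

\bigskip

The last paragraph used only Lemma \ref{l:lower} and (\ref{e:claim}). To prove the other two
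theorems, it is therefore enough to establish (\ref{e:claim}) for some half-space $H$.

\section{Proof of the version with unequal exponents}
\label{s:B}

Assume, contrary to Theorem B, that $\alpha_1+\cdots+\alpha_d\ge1$. Put $\beta:=\alpha_{d+1}$,
and let $C$ be an $\alpha_j$-H\"older constant of $\log Df_j$ for all $j\le d$. Choose
$\varepsilon>0$ with $C\varepsilon^{\alpha_j}\le\beta$ for all $j\le d$, and take $H$ as in
(\ref{e:tail}). A box $Q\subset H$ satisfies
\[
n_1\cdots n_d=\#Q\le(\#Q)^{\alpha_1}\cdots(\#Q)^{\alpha_d},
\]
so $n_j\le(\#Q)^{\alpha_j}$ for some $j$. Applying Lemma \ref{l:step} to $f_j$ as before, we get
\[
\av{Q+n_je_j}-\av{Q}\le n_j\,C\left(\frac{\varepsilon}{\#Q}\right)^{\alpha_j}\le\beta.
\]
This is (\ref{e:claim}), and Theorem B follows. \hfill$\square$

\section{Proof that the Farb--Franks action cannot be smoothed at the critical exponent}
\label{s:FF}

Let $N_d$ be the group of lower unitriangular integer matrices of size $d+1$. It acts on
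$\{1\}\times\Z^d\cong\Z^d$, transitively and preserving the lexicographic order. Arrange
intervals indexed by $\Z^d$, of total length $1$, lexicographically in $[0,1]$. In the
Farb--Franks action, $f\in N_d$ maps the interval of index $w$ affinely onto that of index $f(w)$.

Suppose that an action by $C^{1+\alpha}$ diffeomorphisms is semiconjugate to this one, where
$\alpha=\frac2{d(d-1)}$. This means that a continuous monotone surjection $\varphi$ of $[0,1]$
intertwines the two actions, in one direction or the other. After reflecting the smooth action if
necessary, $\varphi$ is nondecreasing. Then the smooth action also has nondegenerate intervals
$I_w$, with disjoint interiors and in lexicographic order, such that $f(I_w)=I_{f(w)}$. Indeed,
if $\varphi$ maps to the Farb--Franks action, take the preimages of the interiors of the
Farb--Franks intervals. In the other direction, take the images of these intervals. They cover all
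but countably many points, so $\varphi$ cannot collapse all of them, and by transitivity it
collapses none.

Write $w=(v,k)$ with $v=(v_1,\ldots,v_{d-1})$, and put $v_0:=1$. We use the following elementary
matrices:
\begin{itemize}
\item $g$, with a $1$ in position $(d+1,1)$, which acts by $(v,k)\mapsto(v,k+1)$;
\item $s_i$ for $1\le i\le d-1$, with a $1$ in position $(i+1,i)$, which adds $v_{i-1}$ to $v_i$
and changes no other coordinate.
\end{itemize}
We are thus in the setting of \S\ref{s:A}, with $\Z^{d-1}$ in place of $\Z^d$. Lemma
\ref{l:lower} applies to $g$ with $\beta:=\alpha$, and Lemma \ref{l:step} applies to each
$s_i^{\pm1}$. The only new point is the classical fact that commutators give short words for long
translations. Words act from right to left.

\begin{lem}\label{l:words}
{\em Let $1\le j\le d-1$, and let $n$ be a power of $2$. The translation $v\mapsto v+ne_j$ is
given by a word of length at most $2^{j+2}n^{1/j}$ in the letters $s_i^{\pm1}$. While this word
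is applied letter by letter, $v_1$ never falls below its initial value.}
\end{lem}

\noindent{\bf Proof.} Distributing the factors $2$ as evenly as possible, write
$n=a_1\cdots a_j$ with positive integers $a_i\le a:=2n^{1/j}$. Define
\[
W_1:=s_1^{a_1},\qquad W_i:=W_{i-1}^{-1}\,s_i^{a_i}\,W_{i-1}\,s_i^{-a_i}\quad(2\le i\le j).
\]
The word $W_1$ is the translation by $a_1e_1$. If $W_{i-1}$ is the translation by $be_{i-1}$,
then the four factors of $W_i$ act on $(v_{i-1},v_i)=(x,y)$ by
\[
(x,y)\mapsto(x,\,y-a_ix)\mapsto(x+b,\,y-a_ix)\mapsto(x+b,\,y+a_ib)\mapsto(x,\,y+a_ib),
\]
and they fix the other coordinates. By induction, $W_j$ is the translation by $ne_j$.

The lengths $\ell_i$ of the $W_i$ satisfy $\ell_1\le a$ and $\ell_i+2a\le2(\ell_{i-1}+2a)$. Hence
$\ell_j\le3\cdot2^{j-1}a\le2^{j+2}n^{1/j}$.

Finally, only the letters $s_1^{\pm1}$ change $v_1$. Erasing all other letters from $W_j$ leaves
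$s_1^{a_1}$ if $j=1$, and a concatenation of copies of $s_1^{-a_1}s_1^{a_1}$ if $j\ge2$. Neither
word takes $v_1$ below its initial value. \hfill$\square$

\bigskip

\noindent{\bf Proof of Theorem C.} Let $C$ be a common $\alpha$-H\"older constant for the
functions $\log D(s_i^{\pm1})$. Choose $\varepsilon>0$ with
$2^{d+1}C\varepsilon^\alpha\le\beta$, and take $H\subset\Z^{d-1}$ as in (\ref{e:tail}). Let
$Q\subset H$ be a box with sides $n_1,\ldots,n_{d-1}$. Since
\[
\alpha+2\alpha+\cdots+(d-1)\alpha=1,
\]
we have $n_j\le(\#Q)^{j\alpha}$ for some $j$, as in \S\ref{s:B}. By Lemma \ref{l:words}, a word
of length at most $2^{d+1}(\#Q)^\alpha$ carries $Q$ to $Q+n_je_j$, and every intermediate image
of $Q$ is a subset of $H$ with $\#Q$ points. Applying Lemma \ref{l:step} to each letter, we get
\[
\av{Q+n_je_j}-\av{Q}\le2^{d+1}(\#Q)^\alpha\,C\left(\frac{\varepsilon}{\#Q}\right)^{\alpha}
\le\beta.
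\]
Thus (\ref{e:claim}) holds, and the doubling argument of \S\ref{s:A} gives a contradiction.
\hfill$\square$

\end{document}
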